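\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\atsp}{\ensuremath{\mathsf{ATSP}}\xspace}
\newcommand{\atspp}{\ensuremath{\mathsf{ATSPP}}\xspace}
\newcommand{\dl}{\ensuremath{\mathsf{DirLat}}\xspace}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\len}{len}

\title{A 56.3-Approximation for Directed Latency in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $56.3$-approximation for Directed Latency, the problem of ordering the clients of an asymmetric metric so that their total waiting time is minimized. Large constant factors were known, first in quasi-polynomial time [Friggstad and Swamy, 2019] and then in polynomial time [Blauth and Mousavi, 2025].

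Our algorithm is a reduction to Asymmetric TSP. An $\alpha$-approximation relative to the subtour LP yields the ratio $4.592\,\alpha$ if $\alpha\ge 10$, and $2e\alpha+\eps$ if $\alpha\ge3$. We round LP solutions only inside sets of small diameter, and find the rest of the route by dynamic programming. For regret metrics, the same reduction gives a polynomial-time $(3e+\eps)$-approximation, where $3e<8.16$.
\end{abstract}

\section{Introduction}

An instance of \emph{Directed Latency} (\dl) consists of a set $V$ of $n$ clients, a depot $r$, and distances $c_{u,v}\ge0$ on $V\cup\{r\}$. The distances satisfy $c_{u,u}=0$ and the triangle inequality, but need not be symmetric. For a path $P$ starting at $r$, write $c_P(v)$ for the length of $P$ up to $v$. We seek a Hamiltonian path $P$ from $r$ that minimizes $\lat(P)=\sum_{v\in V}c_P(v)$. The minimum is denoted $OPT$.

The known constant-factor algorithms rely on an algorithm for Asymmetric TSP (\atsp) and multiply its ratio by a large constant. Our main contribution is to bring this constant below $4.6$. We also obtain a single-digit ratio in \emph{regret metrics}, where $c_{u,v}=d_{r,u}+d_{u,v}-d_{r,v}$ for a given symmetric metric $d$. In that case $c_P(v)$ is the amount by which the $d$-length of $P$ up to $v$ exceeds $d_{r,v}$.

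\subsection{Related Work}

The study of \dl began with the $O(n^{1/2+\eps})$-approximation of Nagarajan and Ravi \cite{NR}. Friggstad, Salavatipour, and Svitkina \cite{FSS} achieved $O(\log n)$. Friggstad and Swamy \cite{FS} obtained a constant factor in time $n^{O(\log n)}$ by guessing one node of the optimum at each distance scale and rounding a time-indexed LP. In the first version of their paper the ratio is in the tens of thousands, and is $778$ for regret metrics. Blauth and Mousavi \cite{BM} replaced this guess by a coarser one and obtained the first constant factor in polynomial time, again with a large constant.

In symmetric metrics, concatenating tours of geometrically increasing size goes back to Blum et al.\ \cite{Blum}. The analysis of Goemans and Kleinberg \cite{GK} introduced the constant $\mu=3.5911\ldots$ defined by $\mu\ln\mu=\mu+1$, and Chaudhuri et al.\ \cite{CGRT} attained the ratio $\mu$.

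Svensson, Tarnawski, and V\'egh \cite{STV} gave the first constant factor for \atsp. After improvements in \cite{TV,Vygen}, Hajiaghayi and Yun \cite{HY} reached $12.2604$. Li \cite{Li} showed that the path version \atspp reduces to \atsp with arbitrarily small loss, and his decomposition technique is an essential ingredient here. Zhao and Xiao \cite{ZX} gave constant factors for directed $k$-tour, $k$-stroll, and orienteering. They use distance tests to stop a dynamic program from collecting a prize twice, a difficulty that we meet as well.

\subsection{Results and Techniques}

Let $\delta^{in}(S)$ denote the set of arcs entering $S$. The subtour LP of an \atsp instance on a node set $N$ is
\begin{equation}
\min\Big\{\sum_{u,v}c_{u,v}x_{u,v}\ :\ x\ge0\text{ is a circulation},\ \ x(\delta^{in}(S))\ge1\ \ \forall\,\emptyset\ne S\subsetneq N\Big\}.
\tag{LP-ATSP}\label{lp}
\end{equation}
Throughout, $\alpha$ is a constant for which some polynomial-time algorithm finds a tour of length at most $\alpha$ times this value. By \cite[Theorem 1.1]{HY}, we may take any $\alpha>6+\sqrt2+\sqrt{15+6\sqrt2}$, for example $\alpha=12.2604$.

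\begin{theorem}\label{thm:main}
For every constant $\eps>0$, \dl can be approximated in polynomial time within
\[
(\mu+1)\,\alpha+\eps\quad\text{if }\alpha\ge10,\qquad\text{and within}\qquad 2e\,\alpha+\eps\quad\text{if }\alpha\ge3 .
\]
In particular, \dl has a polynomial-time $56.3$-approximation.
\end{theorem}

\begin{theorem}\label{thm:regret}
For every constant $\eps>0$, \dl in regret metrics has a polynomial-time $(3e+\eps)$-approximation.
\end{theorem}

As in \cite{FS}, a standard scaling step lets us work with integers.

\begin{lemma}\label{lem:scaling}
Let $\rho,C$ be constants. Suppose an algorithm takes an instance with integer distances and an integer $T$, and runs in time polynomial in the input size and $T$. Suppose its output has latency at most $\rho\lat(P^*)+Cn$ for every Hamiltonian path $P^*$ from $r$ of length at most $T$. Then \dl has a polynomial-time $(\rho+\eps)$-approximation for every constant $\eps>0$. The same holds within the class of regret metrics.
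\end{lemma}

Our route consists of $O(\log T)$ rounds. Round $j$ imitates the optimum up to a time $t_j$, and these times grow geometrically. As in \cite{FS}, the round ends at a checkpoint $p_j$ that is meant to lie on the optimum. Three ideas then give the result.

First, we make the rounds independent. Each round has a set of active clients. The prize for serving one of them is the time until it next becomes active. We define the active sets so that the prizes of a round depend on constantly many checkpoints, and so that these dependencies have bounded treewidth. The best checkpoints can therefore be computed in polynomial time.

Second, we never round a fractional path. Covering all nodes that a fractional path visits to extent $\theta$ can cost a factor $1/(2\theta-1)$, and no bound is possible for $\theta\le1/2$ \cite{FS}. For a fractional tour the factor is $\alpha/\theta$ for all $\theta>0$. We adapt Li's decomposition to prize collection, so that a round consists of an integral path and of fractional tours in disjoint sets of small diameter.

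Third, the integral path is not inflated by rounding, so we can afford to traverse it several times. This pays for returning to clients that were skipped earlier. It also pays for starting groups of tours at a random point, which takes the place of the random direction of traversal used in \cite{GK}.

\medskip\noindent{\bf Outline of the Paper}\\
Section \ref{sec:alg} proves Theorem \ref{thm:main}, assuming an algorithm for a single round. That algorithm is given in Section \ref{sec:plan}, and the decomposition behind it in Section \ref{sec:decomp}. Section \ref{sec:regret} proves Theorem \ref{thm:regret}, and Appendix \ref{app:scaling} proves Lemma \ref{lem:scaling}.

\section{A $((\mu+1)\alpha+\eps)$-Approximation in Polynomial Time}\label{sec:alg}

We work in the setting of Lemma \ref{lem:scaling}, so distances are integers and ``polynomial'' means polynomial in the input size and $T$. Fix a constant $\eps\le1/10$ with $1/\eps$ integral, and let $K=\lceil\log_2(7/\eps)\rceil$. Fix also $\kappa\in\{1/2,1\}$ and a rational constant $\lambda\in(2,4)$. The two values of $\kappa$ give the two bounds in Theorem \ref{thm:main}. We write $x^+=\max\{x,0\}$ and $\diam(U)=\max_{u,v\in U}c_{u,v}$.

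\begin{definition}
Let $\gamma$ be a nonincreasing function on $(0,1]$. A \emph{tour oracle of stretch $\gamma$} is a polynomial-time algorithm that takes a set $U$ of nodes, a root $u\in U$, a budget $\beta$, and nonnegative prizes $\pi$ on $U$. It returns $y\in[0,1]^U$ with two properties.
\begin{enumerate}[(i),itemsep=0pt]
\item No closed walk in $U$ through $u$ of length at most $\beta$ visits a set of prize greater than $\sum_v\pi(v)y_v$.
\item Given $\theta\in(0,1]$, the oracle finds a closed walk in $U$ through $u$, of length at most $\gamma(\theta)\beta$, that visits every $v$ with $y_v\ge\theta$.
\end{enumerate}
\end{definition}

The threshold rounding of Bienstock et al.\ \cite{BGSW} provides such an oracle.

\begin{lemma}\label{lem:oracle}
In every asymmetric metric there is a tour oracle of stretch $\gamma(\theta)=\alpha/\theta$.
\end{lemma}
\begin{proof}
Maximize $\sum_v\pi(v)y_v$ over $y\in[0,1]^U$ and circulations $x\ge 0$ on $U$ of cost at most $\beta$, subject to $x(\delta^{in}(S))\ge y_v$ for all $v\in S\subseteq U-u$. This LP is solvable in polynomial time, and (i) holds because every competing walk gives a feasible solution.

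Let $N=\{u\}\cup\{v:y_v\ge\theta\}$. Under the capacities $x/\theta$, each node of $N-u$ has connectivity at least $1$ from $u$. It has the same connectivity to $u$, since $x$ is a circulation. In an Eulerian digraph, all arcs at a node can be split off in pairs while preserving the arc-connectivity between every two other nodes \cite{Frank,Jackson}. Apply this to an integral multiple of $x$ at each node outside $N$. The cost does not increase, so \eqref{lp} on $N$ has value at most $\beta/\theta$. Running the \atsp algorithm on $N$ gives (ii).
\end{proof}

For the rest of this section, fix any tour oracle whose stretch satisfies
\begin{equation}\label{eq:stretch}
\gamma(1)\ge10\ \text{ if }\kappa=1/2,\qquad\gamma(1)\ge3\ \text{ if }\kappa=1.
\end{equation}

\paragraph{Rounds.}
Let $m$ be the least positive integer with $\lambda^{m-1}\ge T$. For an \emph{offset} $\omega\in[1,\lambda)$, put $t_j=\lfloor\omega\lambda^{j-1}\rfloor$ for $1\le j\le m$, and $t_j=0$ for $j\le0$. Then $t_j\ge2t_{j-1}$. Define
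\[
L_j=\sum_{i<j}t_i+\kappa t_j+(1-\kappa)t_{j-1}\quad(1\le j\le m),\qquad L_{m+1}=4nt_m/\eps .
\]
Up to the stretch, $L_j$ is the basic charge for a client served in round $j$, and $L_{m+1}$ is the charge for a client that is never served. Note that $L_{j+1}-L_j\ge t_j$.

\paragraph{Guesses.}
A \emph{pattern} gives each round $j$ an anchor $b(j)\in\{0,\dots,j-1\}$ and a radius $R_j\in\{\eps t_j,2\eps t_j,\dots,(1+\eps)t_j\}$, such that
\begin{equation}\label{eq:pattern}
\text{there are no rounds }i\le j-K\text{ with }b(i)<b(j)<i .
\end{equation}
A \emph{checkpoint} $(p_j,O_j)$ consists of a node $p_j$ and a possibly empty set of the form $O_j=\{v\in V:c_{v,p_j}\le\rho_j\}$. Set $p_0=r$ and $O_{-1}=O_0=\emptyset$. Checkpoints for the rounds $1,\dots,m$ are \emph{valid} if $O_{j-1}\subseteq O_j$ and $c_{p_{j-1},p_j}\le R_j$ for all $j$. A \emph{guess} is an offset together with a pattern and valid checkpoints.

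A guess determines the \emph{active} clients $A_j$ of round $j$, and the subset $X_j$ that the round may serve:
\begin{align*}
A_j&=(O_j\setminus O_{b(j)})\ \cup\ \{v\in O_{b(j)}\setminus O_{b(j)-1}:c_{p_{b(j)},v}\le R_j\},\\
X_j&=\{v\in A_j:c_{p_{j-1},v}\le2R_j\}.
\end{align*}
For $v\in A_j$, let $\nxt_j(v)$ be the first round $i>j$ with $v\in A_i$, or $m+1$ if there is none. The \emph{prize} of $v$ in round $j$ is $\pi_j(v)=L_{\nxt_j(v)}-L_j$.

\paragraph{Plans.}
A \emph{plan} for round $j$ consists of distinct \emph{stops} $a_1,\dots,a_q$ (with $q\ge0$), integer \emph{durations} $\ell_1,\dots,\ell_q\ge0$, and disjoint subsets of $X_j$ called \emph{parts}. Every part contains a stop, and every stop $a_k$ lies in a part, denoted $U_k$. With $a_{q+1}=p_j$, put
\[
\sigma=\sum_{k=1}^q c_{a_k,a_{k+1}},\qquad\ell=\sum_{k=1}^q\ell_k,\qquad\delta=\sum_{k=1}^q\diam(U_k).
\]
The plan is \emph{feasible} if
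\begin{equation}\label{eq:feasible}
\delta\le\eps t_j\qquad\text{and}\qquad\ell+\max\{\sigma,R_j\}\le(1+3\eps)t_j .
\end{equation}
In particular, the empty plan is feasible.

Consider a part $U$ of a feasible plan, and let $a_k$ be its first stop. Its \emph{root} is $a_k$, and its \emph{budget} is $\sum_{i:a_i\in U}(\ell_i+\diam(U))$. For $v\in U$, define the \emph{release time} and the \emph{charge}
\[
\rel(v)=\sum_{i<k}\ell_i,\qquad L_{j,v}=L_j+(1-\kappa)(\rel(v)-t_{j-1})^+ .
\]
Call the oracle on $U$ with this root and budget, and with the prizes $L_{\nxt_j(v)}-L_{j,v}$. These are nonnegative because $\rel(v)\le2t_j$. Let $y^j_v$ be the value returned, and let $y^j_v=0$ for clients in no part. The \emph{value} of the plan is $\sum_v(L_{\nxt_j(v)}-L_{j,v})\,y^j_v$, where the sum is over the clients in parts.

For a path $P$, let $h(P)$ be the greatest length of a path obtained by keeping at most $K+2$ nodes of $P$, in their order. The following is proved in Section \ref{sec:plan}.

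\begin{theorem}\label{thm:plan}
From $X_j,\pi_j,p_j,R_j,t_{j-1},t_j$, one can compute in polynomial time a feasible plan whose value $\val_j$ has the following property. For every path $P$ from $r$ to $p_j$ of length at most $t_j$ with $R_j\le h(P)+2\eps t_j$,
\[
\val_j\ \ge\sum_{v\in X_j\cap P}\Big(\pi_j(v)-(1-\kappa)(c_P(v)-t_{j-1})^+\Big)\ -\ \eps\,\pi_j(X_j\setminus P).
\]
\end{theorem}

\medskip\hrule
\begin{algorithm}[\bf Directed Latency]\label{alg}\
\begin{enumerate}[itemsep=2pt]
\item For every sequence $(t_j)$ given by an offset, and for every pattern, do the following.
\begin{enumerate}[itemsep=2pt]
\item Find valid checkpoints that maximize $\sum_j\val_j$, along with their plans.
\item For each positive value $\theta$ among the $y^j_v$, assign every client $v$ to the first round $j$ with $y^j_v\ge\theta$. Skip $\theta$ if some client is unassigned. Otherwise, turn each plan into a walk by Lemma \ref{lem:walk}, with $Y$ the set of clients assigned to its round. Concatenate the walks and shortcut repeated visits.
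\end{enumerate}
\item Return the best path found.
\end{enumerate}
\end{algorithm}
\hrule\medskip

\subsection{Finding the Checkpoints}

\begin{lemma}\label{lem:time}
There are polynomially many sequences $(t_j)$ and patterns, and Step 1(a) takes polynomial time.
\end{lemma}
\begin{proof}
For the sequences, it suffices to try $\omega=1$ and those $\omega$ for which some $\omega\lambda^{j-1}$ is an integer. There are $(1+1/\eps)^m$ choices of radii. By \eqref{eq:pattern}, the intervals $[b(j),j]$ with $j$ in one residue class modulo $K$ do not cross, so they are encoded by a parenthesized string of length $O(m)$. Hence there are $2^{O(Km)}$ choices of anchors. These numbers are polynomial because $m=O(\log T)$.

Fix a sequence and a pattern. Regard $z_k=(p_{k-1},O_{k-1},p_k,O_k)$ as a variable with polynomially many values, where $z_0$ is fixed. Consistency and validity are constraints on consecutive variables. We claim that for valid checkpoints, $\val_j$ is determined by the variables indexed by
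\[
I_j=\{j\}\cup\{b(i):j\le i\le\min\{j+K,m\}\}.
\]
These variables determine $A_j$ and $X_j$. It remains to decide whether $v\in A_i$ for $v\in A_j$ and $i>j$. Since $v\in O_j\subseteq O_i$, this depends only on $z_{b(i)}$, which settles the case $b(i)\in I_j$. Otherwise $i>j+K$, and \eqref{eq:pattern} gives $b(i)<b(j)$ or $b(i)>j$. In the first case $v\notin O_{b(j)-1}\supseteq O_{b(i)}$, so $v\in A_i$. In the second case $v\in O_{b(i)-1}$, so $v\notin A_i$. This proves the claim.

Let $H$ be the graph on $\{0,\dots,m\}$ with the edges $\{j-1,j\}$ and $\{b(j),j\}$. Place its nodes in order on a circle and draw the edges as chords. A crossing requires $b(i)<b(j)<i<j$, and hence $j-i<K$. So each edge is crossed at most $2K$ times. A graph that has such a drawing with at most $k$ crossings per edge has treewidth at most $3k+11$ \cite{WT}. We can therefore compute a tree decomposition of $H$ of width $O(K)$ \cite{Bod}.

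For each $j$, add $I_j$ to all bags that originally met $\{j,\dots,j+K\}$. These bags form a subtree, and each element of $I_j$ already occurs in one of them. So we still have a tree decomposition, now of width $O(K^3)$. The variables of each constraint and of each term $\val_j$ lie in a common bag. Dynamic programming over assignments to the bags maximizes $\sum_j\val_j$ in polynomial time.
\end{proof}

\subsection{A Good Guess}

Fix a Hamiltonian path $P^*$ from $r$ of length at most $T$, and write $\tau(v)=c_{P^*}(v)$. Given an offset, let $j(v)$ be the first round $j\ge1$ with $\tau(v)\le t_j$. For $j\ge1$, let $p_j$ be the last node of $P^*$ with $\tau(p_j)\le t_j$, and let $P^*_j$ be the prefix of $P^*$ ending at $p_j$. Put $h_j=h(P^*_j)\le t_j$.

\begin{lemma}\label{lem:guess}
For every offset there is a guess that uses these nodes $p_j$ and satisfies:
\begin{enumerate}[(a),itemsep=0pt]
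\item $R_j\le h_j+2\eps t_j$ for every round $j$;
\item $v\in A_{j(v)}$ for every client $v$;
\item if $v\in A_j$ and $j(v)\le j$, then $v\in X_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_j$ be the least multiple of $\eps t_j$ that is at least $h_j+\eps t_j$. This gives (a), and also $c_{p_{j-1},p_j}\le R_j$. Let $\rho_j$ be the greatest length of a walk $w,p_{j(w)},p_{j(w)+1},\dots,p_j$ over all clients $w$ with $j(w)\le j$. Let $O_j=\{v\in V:c_{v,p_j}\le\rho_j\}$, or $O_j=\emptyset$ if there is no such $w$. Since $\rho_j\ge\rho_{j-1}+c_{p_{j-1},p_j}$, these sets are nested. Moreover, $v\in O_{j(v)}$ for every client $v$.

We choose the anchors in increasing order of $j$, maintaining
\begin{equation}\label{eq:return}
c_{p_{j-1},p_{b(j)}}\le R_j .
\end{equation}
Start with the least index $b<j-1$ such that $O_b$ contains a client $v$ with $j(v)=j$. If there is none, start with $b=j-1$. We claim that $c_{p_{j-1},p_b}\le h_j+t_{j-K}$. This is trivial for $b=j-1$. Otherwise $c_{p_{j-1},p_b}\le c_{p_{j-1},v}+\rho_b$. In the walk defining $\rho_b$, the arcs that end at some $p_i$ with $i\le j-K$ have total length at most $t_{j-K}$. Its remaining arcs, together with $(p_{j-1},v)$, join consecutive members of a sequence of at most $K+2$ nodes taken in order from $P^*_j$. They have total length at most $h_j$, which proves the claim.

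Now, as long as some round $i\le j-K$ has $b(i)<b<i$, replace $b$ by $b(i)$. Let $b(j)$ be the final value, so that \eqref{eq:pattern} holds. One replacement increases $c_{p_{j-1},p_b}$ by at most
\[
c_{p_b,p_{i-1}}+c_{p_{i-1},p_{b(i)}}\le t_i+R_i\le3t_i ,
\]
and each $i$ is used at most once. Hence $c_{p_{j-1},p_{b(j)}}\le h_j+7t_{j-K}\le h_j+\eps t_j$, which gives \eqref{eq:return}.

For (b), let $j=j(v)$. Then $v\in O_j\setminus O_{b(j)-1}$ by the choice of the starting index. Also $v$ follows $p_{b(j)}$ on $P^*_j$, so $c_{p_{b(j)},v}\le h_j\le R_j$. Thus $v\in A_j$.

For (c), by \eqref{eq:return} it suffices to show that $c_{p_{b(j)},v}\le R_j$. If $v\in O_{b(j)}$, this holds by the definition of $A_j$. Otherwise $j(v)>b(j)$, so $v$ again follows $p_{b(j)}$ on $P^*_j$.
\end{proof}

The \emph{cost} of a guess is $\Phi=nL_{m+1}-\sum_j\val_j$. We compare it with the quantities
\[
L^*(v)=\sum_{i<j(v)}t_i+\kappa t_{j(v)}+(1-\kappa)\tau(v)\ \le\ 2t_m .
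\]

\begin{lemma}\label{lem:cost}
The guess of Lemma \ref{lem:guess} has cost at most $(1+\eps)\sum_vL^*(v)$. Moreover, for some offset,
\[
\sum_vL^*(v)\le\eta\lat(P^*)+4n,\qquad\text{where }\ \eta=\frac{1+\kappa(\lambda-1)}{\ln\lambda}+1-\kappa .
\]
\end{lemma}
\begin{proof}
By (a), Theorem \ref{thm:plan} applies with $P=P^*_j$. Sum its bounds over $j$, and consider the terms of a single client $v$. By (c), $v\in X_j\cap P^*_j$ in exactly those rounds $j\ge j(v)$ in which $v$ is active. By (b), the prizes of these rounds telescope to $L_{m+1}-L_{j(v)}$. The term $(\tau(v)-t_{j-1})^+$ vanishes for $j>j(v)$, so these rounds contribute $L_{m+1}-L^*(v)$. Again by (b), the prizes of $v$ in earlier rounds sum to at most $L_{j(v)}\le L^*(v)$. Therefore $\sum_j\val_j\ge\sum_v\big(L_{m+1}-(1+\eps)L^*(v)\big)$.

For the second claim, let $\omega=\lambda^\xi$ with $\xi$ uniform in $[0,1)$. If $\tau(v)=0$, then $L^*(v)\le t_1\le4$. Otherwise $\tau(v)$ is a positive integer, and $g=\omega\lambda^{j(v)-1}$ is the least number of the form $\omega\lambda^i$, $i\in\mathbb Z$, that is at least $\tau(v)$. So $\log_\lambda(g/\tau(v))$ is uniform in $[0,1)$, and $\mathbb E[g]=\tau(v)(\lambda-1)/\ln\lambda$. Since $L^*(v)\le g/(\lambda-1)+\kappa g+(1-\kappa)\tau(v)$, we get $\mathbb E[L^*(v)]\le\eta\,\tau(v)$.
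\end{proof}

\subsection{Bounding the Latency}

The next lemma holds for every guess.

\begin{lemma}\label{lem:walk}
Consider a feasible plan for round $j$, a threshold $\theta\in(0,1]$, and a set $Y\subseteq\{v:y^j_v\ge\theta\}$. Let $\gamma'=(1+7\eps)\gamma(\theta)$. In polynomial time we can find a walk from $p_{j-1}$ to $p_j$ of length at most $\gamma't_j$ that visits $Y$. The first arrival times at the clients of $Y$, measured from the start of this walk, sum to at most $\gamma'\sum_{v\in Y}\big(\kappa t_j+(1-\kappa)\rel(v)\big)$.
\end{lemma}
\begin{proof}
If the plan is empty, go directly to $p_j$ at cost at most $R_j$. Otherwise write $\gamma=\gamma(\theta)$ and $s=\max\{\sigma,R_j\}$. In each part, take the oracle's closed walk for $\theta$, and call it the \emph{tour} of the part. The tours visit $Y$ and have total length at most $\gamma(\ell+\delta)$. Our walk begins with the arc $(p_{j-1},a_1)$, which has length at most $2s$ because $a_1\in X_j$.

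If $\kappa=1$, follow the stops to $p_j$ and traverse each tour at its root. By \eqref{eq:stretch} and \eqref{eq:feasible}, the length is at most $3s+\gamma(\ell+\delta)\le\gamma't_j$. This gives both bounds.

Now let $\kappa=1/2$. Cut the sequence of stops into \emph{blocks} at every position where no part has stops on both sides. For a block $C$, let $\sigma_C$ be the total length of the arcs between its consecutive stops. Let $\ell_C$ and $\delta_C$ be the contributions of its stops to $\ell$ and $\delta$.

Consider the arcs between consecutive stops of $C$, together with one arc from the last to the first stop of each part of $C$. Every arc of the first kind lies on a cycle, so this digraph is strongly connected. It thus contains a simple path from the last stop of $C$ to the first, of length at most $\sigma_C+\delta_C$. Form a closed walk $Z_C$ by following the stops of $C$, traversing each tour at its root, and returning along this path.

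Choose a uniformly random point along $Z_C$, and let $w$ be the next node. Starting from $w$, each node of $Z_C$ is reached after at most half the length of $Z_C$ in expectation. By trying all starting positions, we find one that achieves this bound on average over the clients of $Y$ in the parts of $C$. To process the block, go from its first stop to $w$, traverse $Z_C$, and go from $w$ to its last stop. Since $w$ lies in a part of $C$, the two connecting arcs cost at most $\sigma_C+2\delta_C$ together.

Process the blocks in order and finish at $p_j$. The arcs outside the tours have total length at most
\[
2s+3\sigma+3\delta\ \le\ 5s+3\delta\ \le\ \gamma s/2+\gamma\delta .
\]
So the walk has length at most $\gamma(s+\ell+2\delta)\le\gamma't_j$.

Finally, let $\ell'$ be the total duration of the stops before block $C$. Then $\ell'+\ell_C\le\ell$, and $\ell'\le\rel(v)$ for all $v$ in the parts of $C$. The average arrival time of the clients of $Y$ in these parts is at most
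\[
\frac{\gamma s}2+\gamma\delta+\gamma\Big(\ell'+\frac{\ell_C}2+\delta\Big)\le\gamma\Big(\frac{s+\ell}2+\frac{\ell'}2+2\delta\Big)\le\gamma'\,\frac{t_j+\ell'}2 .\qedhere
\]
\end{proof}

It remains to choose the threshold. We do so by averaging, as is customary for prize-collecting TSP (see \cite{Goemans}).

\begin{lemma}\label{lem:latency}
Let $\Gamma=\big(\int_0^{1-\eps}d\theta/\gamma(\theta)\big)^{-1}$. Algorithm \ref{alg} runs in polynomial time and returns a path of latency at most $(1+7\eps)(1+\eps)\,\Gamma\cdot(\eta\lat(P^*)+4n)$.
\end{lemma}
\begin{proof}
The running time follows from Lemmas \ref{lem:time} and \ref{lem:walk}. Consider the iteration with the offset of Lemma \ref{lem:cost} and the pattern of Lemma \ref{lem:guess}. The guess found in Step 1(a) has cost $\Phi\le(1+\eps)\sum_vL^*(v)\le4nt_m$.

For this guess, let $F_v(\theta)=L_{j,v}$ if the threshold $\theta$ assigns $v$ to round $j$, and let $F_v(\theta)=L_{m+1}$ if it leaves $v$ unassigned. The intervals $[L_{j,v},L_{\nxt_j(v)})$ of the rounds with $y^j_v\ge\theta$ are disjoint and lie in $[F_v(\theta),L_{m+1})$. Hence
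\[
\sum_{j:\,y^j_v\ge\theta}(L_{\nxt_j(v)}-L_{j,v})\le L_{m+1}-F_v(\theta).
\]
Put $F=\sum_vF_v$. Summing over $v$ and integrating over $\theta$ gives $\int_0^1F(\theta)\,d\theta\le\Phi$.

A client that is unassigned at some $\theta<1-\eps$ is unassigned at all larger thresholds. This would give $\Phi>\eps L_{m+1}=4nt_m$, so every $\theta<1-\eps$ assigns all clients. Some such $\theta$ satisfies $\gamma(\theta)F(\theta)\le\Gamma\Phi$, since otherwise the integral of $F$ would exceed $\Phi$. Raising $\theta$ to the least $y$-value that is at least $\theta$ changes no assignment and does not increase $\gamma$. So the algorithm tries a threshold that assigns all clients and satisfies this inequality.

By Lemma \ref{lem:walk}, round $j$ starts by time $\gamma'\sum_{i<j}t_i$. Also $\sum_{i<j}t_i+\kappa t_j+(1-\kappa)\rel(v)\le L_{j,v}$. The total latency is therefore at most $\gamma'F(\theta)\le(1+7\eps)\Gamma\Phi$, and shortcutting does not increase it.
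\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the oracle of Lemma \ref{lem:oracle}, for which $\Gamma=2\alpha/(1-\eps)^2$. If $\alpha\ge10$, take $\kappa=1/2$. Then $\eta=\frac{\lambda+1}{2\ln\lambda}+\frac12$, which tends to $(\mu+1)/2$ as $\lambda\to\mu$. If $\alpha\ge3$, take $\kappa=1$. Then $\eta=\lambda/\ln\lambda$, which tends to $e$ as $\lambda\to e$. Lemmas \ref{lem:latency} and \ref{lem:scaling} give the two ratios after rescaling $\eps$. Finally, $(\mu+1)\cdot12.2604<56.3$.
\end{proof}

\section{Computing a Plan}\label{sec:plan}

We now prove Theorem \ref{thm:plan}. Fix the round $j$, and abbreviate $X=X_j$, $\pi=\pi_j$, and $t=t_j$. The truncated distances $\hat c_{u,v}=\min\{c_{u,v},t\}$ form an asymmetric metric.

Li's dynamic program for \atspp \cite{Li} runs over unions of a few intervals of a short reference path through all nodes. Here we do not know which clients should be visited, and there may be no short path through all of $X$. So we first find a reference path that misses little of any competitor's prize.

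\begin{lemma}\label{lem:reference}
There is a constant $C_\eps$ for which we can compute in polynomial time a set $W\subseteq X$ and a Hamiltonian path $Q$ of $W$ with $\hat c(Q)\le C_\eps t$, such that every path $P$ with $c(P)\le t$ satisfies
\[
\pi\big((X\cap P)\setminus W\big)\le\eps\,\pi(X\setminus P).
\]
\end{lemma}
\begin{proof}
Let $S_0=X$, $N=2/\eps$, and $\theta=\eps/4$. For $k=1,\dots,N$, call the oracle of Lemma \ref{lem:oracle} on $(S_{k-1},\hat c)$ with budget $2t$ and prizes $\pi$, once for every root. Keep the vector $y$ of greatest prize, and put $S_k=\{v\in S_{k-1}:y_v<\theta\}$. (If $S_{k-1}$ is empty, so is $S_k$.) Let $W=X\setminus S_N$. The clients removed in one step lie on a closed walk of $\hat c$-length at most $2\alpha t/\theta$. Concatenating these walks and shortcutting gives $Q$, with $C_\eps=N(2\alpha/\theta+1)$.

The nodes of $P\cap S_{k-1}$, if there are any, lie on a closed walk of $\hat c$-length at most $2t$. Hence
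\[
(1-\theta)\pi(S_k)\le\sum_{v\in S_{k-1}}\pi(v)(1-y_v)\le\pi(S_{k-1}\setminus P).
\]
Write $\Pi=\pi(X\setminus P)$. Since $1/(1-\theta)\le1+2\theta$, it follows that
\[
\pi(S_N\cap P)\le\pi(S_k\cap P)\le\pi(S_{k-1}\setminus P)-\pi(S_k\setminus P)+2\theta\,\Pi .
\]
Averaging over $k$ gives $\pi(S_N\cap P)\le\Pi/N+2\theta\Pi=\eps\Pi$.
\end{proof}

A \emph{partition tree} of $W$ is a rooted binary tree whose nodes are nonempty sets, whose root is $W$, and in which the two children of a node partition it. A \emph{fragment} of a path in a set $U$ is a maximal subpath inside $U$, possibly a single node. We prove the next lemma in Section \ref{sec:decomp}.

\begin{lemma}\label{lem:decomp}
For every $M\ge1$ there is a constant $B=B(M)$ with the following property. Let $P_1,P_2$ be paths of total length at most $MD$ in a finite asymmetric metric on $W$, where $D>0$. Let $\phi(U)$ be their total number of fragments in $U$. Then $W$ has a partition tree in which every node $U$ satisfies $\phi(U)\le B$, and
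\[
\sum_{\text{leaves }U}\phi(U)\diam(U)\le D .
\]
\end{lemma}

Set $D=\eps t/(2K+5)$, $M=(C_\eps+1)(2K+5)/\eps$, and $B=B(M)$. If $W$ is empty, Lemma \ref{lem:reference} shows that the empty plan satisfies Theorem \ref{thm:plan}. So assume $W\ne\emptyset$.

\subsection{The Dynamic Program}

Let $\mathcal F$ be the family of unions of at most $B$ intervals of $Q$. It has $n^{O(B)}$ members. Call a plan \emph{decomposable} if consecutive stops lie in different parts and $W$ has a partition tree with these properties:
\begin{itemize}[itemsep=0pt]
\item every node belongs to $\mathcal F$, and every part is a leaf;
\item the stops in any node form at most $B$ maximal runs of consecutive stops.
\end{itemize}

\begin{lemma}\label{lem:dp}
In polynomial time we can find a feasible plan whose value is at least that of every feasible decomposable plan.
\end{lemma}
\begin{proof}
A \emph{record} $(a,a',g,g')$, with integers $0\le g\le g'\le2t$, describes a run of stops from $a$ to $a'$. It asserts that the stops before the run have total duration $g$, and that the run itself has duration $g'-g$. A \emph{state} consists of a set $Z\in\mathcal F$, an ordered list of at most $B$ records with $a,a'\in Z$, and two integers $\sigma',\delta'\in[0,2t]$. These two integers are the total length of the arcs within the runs and the contribution of their stops to $\delta$. There are polynomially many states.

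In order of increasing $|Z|$, we store for each state the most valuable of the following constructions.
\begin{enumerate}[itemsep=2pt]
\item If the list is empty and $\sigma'=\delta'=0$, use no parts. The value is $0$.
\item Suppose the list is nonempty, every record has $a=a'$, these nodes are distinct, $\sigma'=0$, and $\delta'$ is $\diam(Z)$ times the number of records. Then make $Z$ a part with these stops. The first record gives its root and release time, and the durations give its budget. One oracle call determines the value.
\item Take stored constructions for two states whose sets partition $Z$. Interleave their lists, preserving the order of each. Then join any number of adjacent records $(a,a',g,g')$ and $(a'',a''',g',g'')$ into $(a,a''',g,g'')$. The values and the two counters add, and each join adds a further $c_{a',a''}$ to $\sigma'$. The outcome must match the current state.
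\end{enumerate}

Consider a state with $Z=W$ and a single record with $g=0$. Its stored construction is a plan. The parts are disjoint, the order of the stops is never changed, and the joins force every asserted time to equal the sum of the earlier durations. The state and the distance from its last stop to $p_j$ determine whether \eqref{eq:feasible} holds. If it does, the stored value is the value of the plan. We return the best such feasible plan, or the empty plan if there is none.

Given a feasible decomposable plan, its runs define a state at each node of its partition tree. Rule 1 or 2 applies at the leaves, and Rule 3 at the other nodes. By induction, the value stored for each of these states is at least the value that the plan collects in the corresponding set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plan}]
Let $P$ be as in the theorem. By Lemma \ref{lem:dp}, it suffices to exhibit a feasible decomposable plan of the required value.

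Shortcut $P$ to the path $P_W$ on $P\cap W$, and apply Lemma \ref{lem:decomp} to $P_W$ and $Q$ in the metric $\hat c$. Every leaf has $\phi\ge1$, so its $\hat c$-diameter is at most $D<t$ and equals its $c$-diameter. Take as parts the leaves that meet $P_W$. Let $G_1,\dots,G_q$ be the fragments of $P_W$ in these leaves, in order. Let $a_k$ be the first node of $G_k$, and let $\ell_k=c(G_k)$. The bound $\phi\le B$, applied to $Q$ and to $P_W$, shows that this plan is decomposable.

\emph{Feasibility.} We have $\delta\le D\le\eps t$. Append $p_j$ to $P_W$, and replace each $G_k$ by one arc between its ends. The resulting walk passes through the stops in order and has length at most $t-\ell+\delta$. So $\ell+\sigma\le(1+\eps)t$.

To bound $\ell+R_j$, mark $N\le K+2$ nodes of $P$ that realize $h(P)$. Let $P'$ be $P$ shortcut to $W$ and the marked nodes. An arc of some $G_k$ fails to be an arc of $P'$ only if a marked node lies between its ends on $P$. There are at most $N$ such arcs, each of length at most $\delta$. The other arcs of the $G_k$ therefore have total length at least $\ell-N\delta$.

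These arcs form subpaths of $P'$ with no marked node in their interior: at most one for each $G_k$, and at most one more for each marked node. Replace each subpath by a single arc. The new arcs cost at most $(N+1)\delta$ in total, and the resulting path still contains all marked nodes. Hence
\[
h(P)\le t-\ell+(2N+1)\delta\le(1+\eps)t-\ell .
\]
Since $R_j\le h(P)+2\eps t$, the plan satisfies \eqref{eq:feasible}.

\emph{Value.} Linking the fragments in a part $U$ cyclically gives a closed walk through its root that visits $P\cap U$ and respects its budget. Also $\rel(v)\le c_P(v)$ for all $v\in P\cap U$. By property (i) of the oracle, the value of the plan is at least
\[
\sum_{v\in P\cap W}\Big(\pi(v)-(1-\kappa)(c_P(v)-t_{j-1})^+\Big).
\]
By Lemma \ref{lem:reference}, extending this sum to $P\cap X$ increases it by at most $\eps\,\pi(X\setminus P)$.
\end{proof}

\section{Bounding the Number of Fragments}\label{sec:decomp}

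Lemma \ref{lem:decomp} is a variant of the decomposition in \cite{Li}. From that paper we take the ideas of cutting along distances from one node, of counting only upward crossings, and of paying for new fragments with the length of the arcs that are cut. Li's error bound includes a multiple of the length of those arcs. Ours does not, so we give a complete proof.

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
By an \emph{arc in $U$} we mean an arc of $P_1$ or $P_2$ with both ends in $U$, counted with multiplicity. Let $\len(U)$ be the total length of these arcs. We process sets from the top down, giving each an allowance $D_U$, with $D_W=D$. If $\phi(U)\diam(U)\le D_U$, then $U$ becomes a leaf. Otherwise we cut $U$ into at least two pieces and process each of them. The pieces share $D_U$ in proportion to their values of $\len$, and all receive $0$ if these values are all $0$. The allowances of the leaves sum to at most $D$, so it remains to choose the cuts and bound $\phi$.

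\emph{Levels.} Let $\Delta=\diam(U)>0$ be the distance from $a\in U$ to $a'\in U$, and let $f(v)$ be the distance from $a$ to $v$. For a \emph{level} $s\in[0,\Delta)$, let $u(s)$ be the number of arcs $(v,w)$ in $U$ with $f(v)\le s<f(w)$. We say that these arcs cross $s$ upward. By the triangle inequality, the levels that an arc crosses upward have measure at most its length. Thus $\int_0^\Delta u(s)\,ds\le\len(U)$.

Consider a \emph{slab} $U'=\{v\in U:s_1<f(v)\le s_2\}$, where one of the two bounds may be absent. Whenever a fragment in $U$ leaves $U'$ and later returns, it crosses $s_2$ or $s_1$ upward during that excursion. Therefore
\begin{equation}\label{eq:slab}
\phi(U')\le\phi(U)+u(s_1)+u(s_2).
\end{equation}
We will cut $U$ at a nonempty set of levels. Every level separates $a$ from $a'$, so there are at least two nonempty pieces. In the partition tree we detach them one at a time, lowest first. Every new tree node is then a slab bounded by chosen levels.

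\emph{Choosing the levels.} If $u(s)=0$ for some level $s$, cut at $s$ alone. By \eqref{eq:slab}, $\phi$ does not increase. This case always applies when $\len(U)=0$.

Suppose now that $u\ge1$ everywhere, so that $\len(U)>0$. By the sharing rule, a set with $\len>0$ has a positive allowance, and its ratio of $\len$ to allowance is at most that of the set it was cut from. So $\len(U)\le MD_U<M\phi(U)\Delta$. By Markov's inequality, $1\le u(s)\le2M\phi(U)$ on a set of levels of measure at least $\Delta/2$.

Put $\psi(U)=\log_2(4M\phi(U))$. This range of values of $u$ is covered by at most $\psi(U)$ intervals $[k,2k)$, with $k$ a power of two. For one such $k$, the levels with $k\le u(s)<2k$ have measure at least $\Delta/(2\psi(U))$. We cut at all these levels.

\emph{Growth of $\phi$.} Let $\zeta_UD_U$ be the total length of the arcs in $U$ whose ends lie in different pieces. Every arc that crosses a chosen level upward is among them, so $\zeta_UD_U\ge k\Delta/(2\psi(U))$. Since $D_U<\phi(U)\Delta$, this gives $k\le2\psi(U)\phi(U)\zeta_U$. By \eqref{eq:slab}, every new tree node $U'$ satisfies
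\[
\phi(U')\le\phi(U)+4k\le\phi(U)\big(1+8\psi(U)\zeta_U\big).
\]
As $\log_2(1+8x)\le12x$ for $x\ge0$, it follows that $\psi(U')\le\psi(U)\,e^{12\zeta_U}$ whenever $\phi(U')>0$.

On the other hand, $\zeta_U\le\len(U)/D_U$, and every piece $U'$ with $\len(U')>0$ satisfies
\[
\frac{\len(U')}{D_{U'}}=\frac{\len(U)}{D_U}-\zeta_U .
\]
So the numbers $\zeta_U$ along any path from the root sum to at most $\len(W)/D\le M$. Since $\phi(W)\le2$, we conclude that $\psi$ never exceeds $e^{12M}\log_2(8M)$. We may take $B=\lceil(8M)^{\exp(12M)}\rceil$.
\end{proof}

\section{An Improved Guarantee in Regret Metrics}\label{sec:regret}

In a regret metric every closed walk has the same length under $c$ as under the symmetric metric $d$. This allows an oracle that returns integral vectors. We use Garg's $2$-approximation \cite{Garg} for finding, in a symmetric metric, a shortest closed walk through a given root that visits at least $k$ nodes.

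\begin{proof}[Proof of Theorem \ref{thm:regret}]
Take $\kappa=1$. The prizes passed to the oracle for a part are then integers at most $L_{m+1}$, which is polynomially bounded. Given $U,u,\beta,\pi$, replace each $v\in U$ by $\pi(v)$ colocated copies, and add a root at the location of $u$. Run Garg's algorithm under $d$ for every $k$. Among the resulting walks of length at most $2\beta$, keep one of greatest prize, and let $y$ be the indicator vector of the nodes it visits.

Property (i) follows from the run in which $k$ is the number of copies, root included, on the best walk of length at most $\beta$. Property (ii) holds with the constant stretch $\gamma=3$, which satisfies \eqref{eq:stretch}. We use this oracle for the parts, while Lemma \ref{lem:reference} continues to use the general one. Now $\Gamma=3/(1-\eps)$, and $\eta=\lambda/\ln\lambda$ is arbitrarily close to $e$. Lemmas \ref{lem:latency} and \ref{lem:scaling} give the theorem after rescaling $\eps$.
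\end{proof}

\section{Conclusion}

We have approximated \dl within $4.592$ times the guarantee of \cite{HY} for \atsp. Some dependence on \atsp is unavoidable. Placing many clients at the endpoint of an \atspp instance, and making that endpoint very expensive to leave, turns it into an instance of \dl.

The natural goal is therefore the ratio $\alpha+\eps$, and we do not reach it. Our loss is the product of a factor $2$ from threshold rounding and a factor $(\mu+1)/2$ from repeating work in successive rounds. By Lemma \ref{lem:latency}, an oracle of constant stretch $\alpha$ would remove the first factor. The exponent of our running time is a very large constant, and our guarantee is relative to $OPT$ and not to an LP. Obtaining a comparable ratio by rounding a compact relaxation remains open.

\appendix

\section{Reduction to Instances with Integer Distances}\label{app:scaling}

\begin{proof}[Proof of Lemma \ref{lem:scaling}]
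If $OPT=0$, the relation $c_{u,v}=0$ is a total preorder on the clients, and every client is at distance $0$ from $r$. Sorting the clients $u$ by decreasing $|\{v\in V:c_{u,v}=0\}|$ then gives a path of latency $0$. We always include this sorted path among the candidates.

Otherwise, try each positive distance as the length $\nu$ of the longest arc of an optimal path $P^*$. For the correct choice, $\nu\le OPT$. Let $\eps'>0$ be a small rational constant and put $\chi=\eps'\nu/n^2$. For a general instance, define $c'=\lceil c/\chi\rceil$. For a regret metric, let $c'$ be the regret metric of $\lceil d/\chi\rceil$. Rounding up preserves the triangle inequality, and in both cases $|c'_{u,v}-c_{u,v}/\chi|\le2$.

It follows that $P^*$ has $c'$-length at most $T=\lceil n(n^2/\eps'+2)\rceil$. Also, the $c'$-latency of any Hamiltonian path $P$ differs from $\lat(P)/\chi$ by at most $2n^2$. Run the assumed algorithm on $c'$ and $T$. Under $c$, its output has latency at most
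\[
\chi\Big(\rho\big(OPT/\chi+2n^2\big)+Cn+2n^2\Big)\le\big(\rho+(2\rho+C+2)\eps'\big)\,OPT .
\]
Choose $\eps'\le\eps/(2\rho+C+2)$ and return the best candidate.
\end{proof}

\end{document}
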